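\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\La}{\Lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The norm of the Hermite spectral projection]{The $L^p$--$L^q$ norm of the\\ Hermite spectral projection operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_\lambda$ be the projection onto the $\lambda$-eigenspace of $-\Delta+|x|^2$ in $\R^d$, $d\ge2$. We determine the order of magnitude of $\|\Pi_\lambda\|_{L^p\to L^q}$, logarithmic factors included, for all $1\le p\le2\le q\le\infty$. In particular, we find exactly when this norm is bounded uniformly in $\lambda$. We also settle the conjecture of Jeong, Lee, and Ryu on the localization of $\Pi_\lambda$ to annuli near $\sqrt\lambda\,\mathbb S^{d-1}$. The conjectured bound holds off two line segments. On these segments it fails, and Lorentz space estimates take its place.
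\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. The eigenvalues of the Hermite operator $H=-\Delta+|x|^2$ on $\R^d$ are the numbers $\lambda\in2\mathbb N_0+d$, and we write $\Pi_\lambda$ for the orthogonal projection onto the corresponding eigenspace. Our subject is the size, for large $\lambda$, of the $L^p$--$L^q$ operator norm
\[
\|\chi_E\Pi_\lambda\chi_E\|_{p\to q},\qquad (1/p,1/q)\in\square:=[1/2,1]\times[0,1/2],
\]
where $E$ is an annulus or the whole space. Such bounds enter the study of Bochner--Riesz means of Hermite expansions \cite{K,Th} and of parabolic unique continuation \cite{EV}.

For $p=2$ the problem is solved. After the work of Karadzhov \cite{K} and Thangavelu \cite{Th}, Koch and Tataru \cite{KT} found the order of $\|\Pi_\lambda\|_{2\to q}$ for $q\ne 2(d+3)/(d+1)$. The remaining exponent was treated by Jeong, Lee, and Ryu \cite{JLRe} for $d\ge3$. For $d=2$ it was treated by Xie and Zhang \cite{XZ} and, independently, in a preprint of Jeong, Lee, and Ryu described in \cite{XZ}. Sharp $L^2$--$L^q$ bounds on translated and dilated compact sets are due to Wang and Zhang \cite{WZ}. General pairs $(p,q)$ were studied by Jeong, Lee, and Ryu in \cite{JLR}. They gave a complete answer for the ball $\{|x|<\sqrt\lambda/2\}$ and partial answers for annuli and for $\R^d$. We complete the latter two.

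\subsubsection*{Estimate near the sphere $\sqrt\lambda\,\mathbb S^{d-1}$}
We keep the notation of \cite{JLR}. Thus $\delta=1/p-1/q$, and a prime on a point or a subset of $\square$ denotes its image under the duality $(a,b)\mapsto(1-b,1-a)$.

\begin{defn}
Let $\fC=\big(\frac{d^2+4d-1}{2d(d+1)},\frac{d-1}{2d}\big)$ and $\fD=\big(1,\frac{d-1}{2d}\big)$. Put
\[
\beta=\max\Big(-\frac\delta2,\ \frac{d\delta}2-1,\ \frac d2\Big|\frac1p+\frac1q-1\Big|-\frac12\Big),\quad
\beta_0=\frac{d\delta}6-\frac13,\quad \gamma=\frac32(\beta-\beta_0).
\]
\end{defn}

For dyadic $\mu\in[\lambda^{-2/3},1/4]$, let $\chi_{\lambda,\mu}$ be the characteristic function of the annulus $A_{\lambda,\mu}=\{x:\mu/2\le1-|x|/\sqrt\lambda\le\mu\}$. Conjecture 1.3 of \cite{JLR} asserts that
\begin{equation}\label{conj}
\|\chi_{\lambda,\mu}\Pi_\lambda\chi_{\lambda,\mu}\|_{p\to q}\lesssim\lambda^\beta\mu^\gamma
\end{equation}
on $\square$. The opposite inequality holds on all of $\square$ \cite[Proposition 5.1]{JLR}. The bound \eqref{conj} was proved in \cite[Theorem 1.5]{JLR} outside two triangles, one containing $\fC$ and the other $\fC'$.

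\begin{thm}\label{thm-ann}
Let $d\ge2$, $(1/p,1/q)\in\square$, $\lambda\gg1$, and $\lambda^{-2/3}\le\mu\le1/4$. The estimate \eqref{conj} holds uniformly in $\lambda,\mu$ if and only if $(1/p,1/q)\notin[\fC,\fD]\cup[\fC',\fD']$. On $[\fC,\fD]$ we have the following, and the dual statements hold on $[\fC',\fD']$.
\begin{enumerate}
\item[$(i)$] On $(\fC,\fD]$, \eqref{conj} holds for the $L^p\to L^{q,\infty}$ norm, while
\[
\|\chi_{\lambda,\mu}\Pi_\lambda\chi_{\lambda,\mu}\|_{p\to q}\sim\lambda^\beta\mu^\gamma\big(\log(2\lambda^{2/3}\mu)\big)^{1/q}.
\]
\item[$(ii)$] At $\fC$, \eqref{conj} holds for the $L^{p,1}\to L^{q,\infty}$ norm, and the lower bound in $(i)$ remains true.
\end{enumerate}
\end{thm}

At $\fC$ and $\fC'$ the loss in \eqref{conj} is at most one logarithm; we do not determine its exact power. The proof also gives the upper bounds, with $\mu=1$, on the ball $\{|x|\le r\sqrt\lambda\}$ for every $r<1$. This extends \cite[Theorem 1.2]{JLR}, whose proof requires $r<1/\sqrt2$.

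\subsubsection*{Global estimate}
Our main result concerns $E=\R^d$, and here no pair of exponents is left out.

\begin{defn}
Put
\[
\alpha=\max\Big(\beta,\ \beta_0,\ \frac d{6p}-\frac{d+2}{6q'},\ \frac d{6q'}-\frac{d+2}{6p}\Big).
\]
Let $\mathcal S=\mathcal S_1\cup\mathcal S_2$, where
\begin{align*}
\mathcal S_1&=\Big\{\Big(\frac1p,\frac d{2(d+1)}\Big)\in\square:\ \frac{d^2+7d+4}{2(d+1)(d+3)}\le\frac1p\le\frac{d^2+4d+1}{2d(d+1)}\Big\},\\
\mathcal S_2&=\Big\{\Big(\frac1p,\frac{d-1}{2d}\Big)\in\square:\ \frac1p\ge\frac{d+3}{2d}\Big\}.
\end{align*}
\end{defn}

\begin{thm}\label{thm-glob}
Let $d\ge2$, $(1/p,1/q)\in\square$, and $\lambda\gg1$. Then
\[
\|\Pi_\lambda\|_{p\to q}\sim
\begin{cases}
\lambda^\alpha(\log\lambda)^{1/q},&(1/p,1/q)\in\mathcal S,\\
\lambda^\alpha(\log\lambda)^{1/p'},&(1/p,1/q)\in\mathcal S',\\
\lambda^\alpha,&\text{otherwise}.
\end{cases}
\]
\end{thm}

The endpoint theorems of \cite{JLRe,XZ} are the case $p=2$, $q=2(d+3)/(d+1)$. We do not use them, so we obtain another proof of them, the same in all dimensions.

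\subsubsection*{Global uniform estimate}
For $d=2$ the norm $\|\Pi_\lambda\|_{p\to q}$ is known to be bounded on all of $\square$. For $d\ge3$, it was observed in \cite{JLR} that boundedness is possible only in the pentagon
\[
\widetilde{\mathscr P}=\{(a,b)\in\square:\ a-b\le2/d,\ |a+b-1|\le1/d\}.
\]
Boundedness was proved on a smaller pentagon in \cite[Theorem 1.6]{JLR}, and the region in between was left open.

\begin{cor}
Let $d\ge3$ and $(1/p,1/q)\in\square$. Then $\sup_\lambda\|\Pi_\lambda\|_{p\to q}<\infty$ if and only if $(1/p,1/q)$ lies in $\widetilde{\mathscr P}$ and is neither of the vertices $\big(\frac{d+3}{2d},\frac{d-1}{2d}\big)$, $\big(\frac{d+1}{2d},\frac{d-3}{2d}\big)$.
\end{cor}

Indeed, $\widetilde{\mathscr P}=\{\alpha\le0\}$. On $\mathcal S_1$ we have $\alpha=\beta_0<0$, and $\mathcal S_2$ meets $\widetilde{\mathscr P}$ only at the first of these vertices.

The difficulty in both theorems is the caustic, where two stationary points in Mehler's formula merge. As in \cite{JLRe,JLR}, we decompose the time integral dyadically near it. The idea of gaining from annuli of unequal width also comes from \cite{JLRe}. What is new is the treatment of the resulting pieces. We cut off in a variable $Z$ which acts on the propagator, on either side, like a first order self-adjoint operator with an explicit unitary group. Averaging the resolvents of these operators gives an $L^2$ bound for any two annuli. The class of pieces is also stable under $H-\lambda$, so their outputs are approximate eigenfunctions. This leads to $L^2$--$L^q$ bounds with a gain, which offsets the size of the kernel at the caustic.

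\subsection*{Organization}
Section \ref{s2} contains kernel bounds and estimates for approximate eigenfunctions. The pieces near the caustic are studied in Section \ref{s3}. The upper bounds in Theorems \ref{thm-ann} and \ref{thm-glob} are proved in Sections \ref{s4} and \ref{s5}, and the lower bounds in Section \ref{s6}.

\subsection*{Notation}
Throughout,
\[
u=1/p-1/2,\qquad v=1/2-1/q,\qquad v_*=1/(d+1),
\]
so that $u,v\in[0,1/2]$ and $\delta=u+v$. Implicit constants may depend on $d,p,q$ and on fixed cutoffs, but not on $\lambda$ or on any scale parameter. We write $A\ll B$ if $A\le\varepsilon B$ for a sufficiently small constant $\varepsilon>0$. Sums over scales are dyadic, $N$ is an arbitrary positive integer, and $T(x,y)$ is the kernel of $T$.

\section{The kernel of $\Pi_\lambda$ and $TT^*$ argument}\label{s2}

\subsection{Rescaling}
Let $\La=\lambda^{1/3}$ and
\[
V(x)=\La^2-\La^{-2}|x|^2,\qquad L=\tfrac12(-\Delta-V).
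\]
Dilation by $\lambda^{1/6}$ turns $H-\lambda$ into $2\La L$. Let $\fP$ be $\La$ times the orthogonal projection onto $\ker L$. Then $\fP^2=\La\fP$ and
\begin{equation}\label{scale}
\|\chi_E\Pi_\lambda\chi_E\|_{p\to q}=\lambda^{\beta_0}\|\chi_{\lambda^{1/6}E}\,\fP\,\chi_{\lambda^{1/6}E}\|_{p\to q},
\end{equation}
and likewise for Lorentz norms. Put
\begin{equation}\label{omega}
\omega=\max\Big(1-\frac{d+1}2\delta,\ \frac12-d\min(u,v)\Big),\qquad\Gamma=d\delta-2+3\max(\omega,0).
\end{equation}
A computation gives $\Gamma=2\gamma$ and
\begin{equation}\label{alpha}
3(\alpha-\beta_0)=\max\big(0,\ \Gamma,\ \tfrac12-(d+1)\min(u,v)\big).
\end{equation}

For dyadic $b\in[1,2\La]$, a \emph{shell of size $b$} is a set $\{\kappa_1b^2\le V\le\kappa_2b^2\}$, where $0<\kappa_1<\kappa_2$ are fixed. Constants may depend on $\kappa_1,\kappa_2$. The set $\lambda^{1/6}A_{\lambda,\mu}$ lies in a shell with $b^2\sim\lambda^{2/3}\mu$, and then $\lambda^{\beta_0}b^\Gamma\sim\lambda^\beta\mu^\gamma$. Note that $\{V\ge0\}$ is the ball $\{|x|\le\La^2\}$, on which $|\nabla V|\le2$.

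Set
\[
k(v)=\max\Big(\frac12-\frac{d+3}2v,\ dv-1\Big).
\]
The two entries agree at $v=v_*$. The estimates of Koch and Tataru \cite[Theorem 3]{KT} give $\|\chi_E\fP\|_{2\to q}\lesssim\La^{1/2}b^{k(v)}$ for $2\le q\le\infty$ if $E$ is a shell of size $b$, and also if $E=\{V\le1\}$ and $b=1$. For two such sets $E,E'$ of sizes $b,a$, we therefore have
\begin{equation}\label{KT}
\|\chi_E\fP\chi_{E'}\|_{p\to q}\lesssim b^{k(v)}a^{k(u)}.
\end{equation}

We use the following summation lemma. Part $(a)$ goes back to Bourgain and to Bak \cite{B}; see \cite[Lemma 2.4]{JLR}.

\begin{lem}\label{sum}
Let $T_j$, $j\in\mathbb Z$, be linear operators, finitely many of them nonzero.
\begin{enumerate}
\item[$(a)$] Let $\|T_j\|_{p_0\to q_0}\le B_02^{\epsilon_0j}$ and $\|T_j\|_{p_1\to q_1}\le B_12^{-\epsilon_1j}$, where $\epsilon_0,\epsilon_1>0$ and $q_0\ne q_1$. Put $\theta=\epsilon_0/(\epsilon_0+\epsilon_1)$ and $(\frac1p,\frac1q)=(1-\theta)(\frac1{p_0},\frac1{q_0})+\theta(\frac1{p_1},\frac1{q_1})$. Then $\sum T_j$ has norm $O(B_0^{1-\theta}B_1^\theta)$ from $L^{p,1}$ to $L^{q,\infty}$, and from $L^p$ to $L^{q,\infty}$ if $p_0=p_1$.
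\item[$(b)$] Let $\|T_j\|_{p\to q}\lesssim B2^{\rho j}$ for all $(u,v)$ near a point of $(0,1/2)^2$, where $\log B$ and $\rho$ are affine in $(u,v)$. Suppose $\rho$ vanishes at that point and $\partial_u\rho,\partial_v\rho\ne0$. Then $\|\sum T_j\|_{p\to q}\lesssim B$ at that point.
\end{enumerate}
\end{lem}

To obtain $(b)$, apply $(a)$ at two points of the line $\rho=0$, one on each side of the given point, and then use real interpolation and $p\le q$.

\subsection{Estimates for the kernel}
Let $U_s=e^{-isL}$ and $U[\eta]=\int\eta(s)U_s\,ds$. We abbreviate
\[
S=\La\sin(s/\La),\qquad C=\cos(s/\La),\qquad c=C/S,
\]
so that $S'=C$, $C'=-S/\La^2$, and $c'=-S^{-2}$. For $0<|s|<\pi\La$, Mehler's formula reads
\[
U_s(x,y)=(2\pi iS)^{-d/2}e^{i\phi},\qquad\phi(x,y,s)=\frac{\La^2s}2+\frac{(|x|^2+|y|^2)C-2\inp xy}{2S}.
\]
The variable mentioned in the introduction is
\[
Z(x,y,s)=\big(\La^{-2}\inp xy-\La^2C\big)/S.
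\]
On each of the intervals $0<\pm s<\pi\La$ we may use $c$ as a variable in place of $s$. Since $\partial_c=-S^2\partial_s$,
\begin{equation}\label{phic}
\partial_c\phi=\tfrac12(|x|^2+|y|^2)-C\inp xy-\tfrac12\La^2S^2,\qquad\partial_c^2\phi=-S^4Z.
\end{equation}
A \emph{$t$-bump} is a smooth function $\eta$ supported in $I_t=\{s:|s|\sim t,\ |s|\le2\pi\La/3\}$ with $|\eta^{(n)}|\lesssim t^{-n}$ for all $n$. On $I_t$ we have $|S|\sim t$.

\begin{lem}\label{ker}
Let $\eta$ be a $t$-bump and $M=(V(x)+V(y))/2$.
\begin{enumerate}
\item[$(a)$] If $|Z|\ge r>0$ on an interval $I$, then $|\int_I\eta(s)U_s(x,y)ds|\lesssim t^{-d/2}r^{-1/2}$.
\item[$(b)$] If $M\gtrsim b^2$ and $t\ll b$, then $|U[\eta](x,y)|\lesssim b^{-1}t^{-(d-1)/2}$.
\item[$(c)$] If $M\ll t^2+t^{-2}|x-y|^2$, then $|U[\eta](x,y)|\lesssim t^{1-d/2}(t^3+t^{-1}|x-y|^2)^{-N}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variable $c$, the amplitude has supremum and total variation $O(t^{2-d/2})$, and $|\partial_c^2\phi|\gtrsim t^4r$. Van der Corput's lemma \cite[Chapter VIII]{St} gives $(a)$. In case $(b)$ we have $-SZ\ge M-s^2/2\gtrsim b^2$, so $(a)$ applies with $r\sim b^2/t$.

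For $(c)$, put $\vartheta=\La\tan(s/2\La)$, so that $|\vartheta|\sim t$ on $I_t$. Then
\[
-2\partial_s\phi=\mathcal E-M,\qquad\mathcal E=\frac{|x-y|^2}{4\vartheta^2}+\frac{|x+y|^2\vartheta^2}{4\La^4},\qquad|\partial_s^n\mathcal E|\lesssim t^{-n}\mathcal E.
\]
Since $|\vartheta|\lesssim\La$, we have $\mathcal E\gtrsim t^{-2}|x-y|^2+t^2(1-M/\La^2)$. It follows that $\mathcal E\gtrsim t^2+t^{-2}|x-y|^2$. This is clear if $M\le\La^2/2$, and otherwise the hypothesis forces $t^{-2}|x-y|^2\ge t^2$. Hence $|\partial_s\phi|\ge\mathcal E/4$, and we integrate by parts $N$ times.
\end{proof}

\subsection{Decomposition of $\fP$}
The spectrum of $L$ lies in $\La^{-1}\mathbb Z$, and $U_{\pi\La}f(x)=\pm f(-x)$. Fix an even $\eta_\circ\in C_c^\infty((-2\pi/3,2\pi/3))$ with $\sum_j\eta_\circ(\cdot-j\pi)=1$. As in \cite[Section 2]{JLR},
\[
\fP=\frac1{2\pi}\int_0^{2\pi\La}U_s\,ds=J\,U[\eta_\circ(\cdot/\La)],\qquad J=\frac1{2\pi}(I+U_{\pi\La}).
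\]
The operator $J$ is bounded on every $L^q$ and commutes with radial cutoffs.

Fix an even $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and a large dyadic constant $K$. For $1\le a\le2\La$ define the $a$-bump
\[
\eta_a(s)=\eta_\circ(s/\La)\big(\psi(s/(Ka))-\psi(Ks/a)\big).
\]
Suppose $V(x),V(y)\lesssim a^2$. Summing Lemma \ref{ker}$(c)$ over $t\gtrsim Ka$ and over $t\lesssim a/K$, respectively, we get
\begin{gather}
\fP(x,y)=\big(JU[\psi(K\cdot/a)]+JU[\eta_a]\big)(x,y)+O(a^{-N}),\label{long}\\
U[\psi(K\cdot/a)](x,y)=O(a^{-N})\quad\text{if }|x-y|\gtrsim a^2.\label{short}
\end{gather}

Fix an even function $m_0$ with $m_0(0)=1$ and $\widehat{m_0}\in C_c^\infty((-1,1))$, and put
\[
T_{a,\tau}(x,y)=\int\eta_a(s)\,m_0(Z/\tau)\,U_s(x,y)\,ds,\qquad\tau\ge1.
\]
For all $x,y$ we have
\begin{equation}\label{pt}
|T_{a,1}(x,y)|\lesssim a^{-d/2},\qquad|(U[\eta_a]-T_{a,\tau})(x,y)|\lesssim a^{-d/2}\tau^{-1/2}.
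\end{equation}
The first bound holds because $m_0$ decays rapidly and $\partial_s(SZ)=S$. For the second, write
\[
1-m_0(Z/\tau)=-\int_0^\infty m_0'(r)\chi_{\{|Z|\ge r\tau\}}\,dr.
\]
The set $\{s\in I_a:|Z|\ge r\tau\}$ consists of $O(1)$ intervals, so Lemma \ref{ker}$(a)$ applies.

\subsection{Approximate eigenfunctions}
The next lemma is the elliptic iteration used for the $L^\infty$ bound in \cite{KT}.

\begin{lem}\label{bern}
Let $b\ge1$ and $2\le q_0\le q\le\infty$, and fix $\varepsilon>0$. If $|V|\lesssim b^2$ on the $\varepsilon/b$-neighborhood $E^*$ of a set $E$, then for smooth $w$
\[
\|w\|_{L^q(E)}\lesssim b^{d(1/q_0-1/q)}\sum_{n=0}^d\|(b^{-2}L)^nw\|_{L^{q_0}(E^*)}.
\]
\end{lem}

\begin{proof}
After dilation by $b$, the operator $2b^{-2}L$ is $-\Delta$ plus a bounded potential on each ball of radius $\varepsilon$ centered in the dilate of $E$. The interior $W^{2,r}$ estimate and Sobolev embedding lower $1/r$ by any amount up to $1/(2d)$, at the cost of one power of the operator and a smaller ball. We do this $d$ times and sum over boundedly overlapping balls, using $q_0\le q$.
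\end{proof}

If $E$ is a shell and $\varepsilon$ is small, then $E^*$ lies in a shell of the same size.

Let $D=-i\La^{-2}(x\cdot\nabla+d/2)$, so that $e^{irD}f(x)=e^{dr/(2\La^2)}f(e^{r/\La^2}x)$. Fix $h\in C_c^\infty((-1,1))$ with $\int h=1$. Given $b$, define
\[
R_\nu=\int h(r)e^{irD/\nu}dr\quad(1\le\nu<b),\qquad R_b=I.
\]
Near the sphere $\{V=0\}$, $R_\nu$ selects the radial frequencies that are $O(\nu)$. The case $\nu=b$, $v=v_*$ of the next lemma is a variant of the local estimate in \cite[Section 3]{KT}, and the $TT^*$ argument follows \cite[Lemma 2.3]{JLR}. The additional feature is the gain for small $\nu$.

\begin{lem}\label{quasi}
Let $E$ be a shell of size $b$, $0<\ell\lesssim b$, and $v_*\le v<1/d$. Assume either that $\nu=b$, or that $1\le\nu<b$, $1\ll b\ll\La$, and $v>v_*$. Then, for $w\in\mathcal S(\R^d)$,
\[
\|R_\nu w\|_{L^q(E)}\lesssim b^{dv-1}(\nu/b)^{(d+1)v-1}\big(\ell^{-1/2}\|w\|_2+\ell^{1/2}\|Lw\|_2\big).
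\]
\end{lem}

\begin{proof}
We first show that every $t$-bump $\eta$ with $t\ll b$ satisfies
\begin{equation}\label{disp}
\|\chi_ER_\nu U[\eta]R_\nu^*\chi_E\|_{1\to\infty}\lesssim b^{-1}t^{-\frac{d-1}2}\min(1,\nu t^{1/2}).
\end{equation}
For $\nu=b$ this is Lemma \ref{ker}$(b)$ together with the trivial bound $t^{1-d/2}$. Let $\nu<b$. The dilations in $R_\nu$ move points of $E$ by $O(1)$, hence within a shell $E^*$ of size $b$. So Lemma \ref{ker}$(b)$ gives \eqref{disp} if $t\ge\nu^{-2}$. For $t<\nu^{-2}$ it suffices to bound $(R_\nu U[\eta])(x,y)$ for $x\in E$, $y\in E^*$.

By rotation we may take $x=|x|e_1$; write $y=(y_1,y')$. Since $|x|\sim\La^2$, we have $R_\nu f(x)=\int h_x(r)f(re_1)dr$ with $h_x\in C_c^\infty$ and $\|h_x^{(n)}\|_1\lesssim\nu^n$. Thus $|\widehat{h_x}(\zeta)|\lesssim(1+|\zeta|/\nu)^{-2}$. The Fourier transform of $r\mapsto U_s(re_1,y)$ is $(2\pi iS)^{-(d-1)/2}C^{-1/2}e^{i\Psi}$, where $C\sim1$ and
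\[
\Psi=\frac{\La^2s}2+\frac{c|y'|^2}2-\frac{\La^{-2}y_1^2+\zeta^2}{2c}-\frac{y_1\zeta}C.
\]
With $B=V(y_1e_1)-S^2-\zeta^2-2\La^{-2}y_1\zeta S$ we find
\[
2\partial_c\Psi=|y'|^2-c^{-2}B,\qquad2\partial_c^2\Psi=c^{-3}(2B+CS\,\partial_sB).
\]
Now $V(y_1e_1)\ge V(y)\gtrsim b^2$. Hence $|\partial_c^2\Psi|\gtrsim t^3b^2$ if $|\zeta|\le\varepsilon b$ with $\varepsilon$ small. For such $\zeta$, van der Corput's lemma bounds the $s$-integral by $O(t^{-(d-1)/2}t^{1/2}/b)$. For the other $\zeta$ we use the trivial bound $O(t^{-(d-1)/2}t)$. Integrating against $|\widehat{h_x}(-\zeta)|$ gives $O(b^{-1}t^{-(d-1)/2}(\nu t^{1/2}+\nu^2t))$, which proves \eqref{disp}.

The operator $U[\eta]U[\eta]^*$ equals $t\sum_{r\lesssim t}U[\xi_r]$, where the $\xi_r$ are $r$-bumps. Interpolating \eqref{disp} with $\|U[\xi_r]\|_{2\to2}\lesssim r$, we get
\begin{equation}\label{tt}
\|\chi_ER_\nu U[\eta]\|_{2\to q}^2\lesssim t\,b^{-2v}\sum_{r\lesssim t}r^{1-(d+1)v}\min(1,\nu^2r)^v
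\end{equation}
for every $v$. For $v_*<v<1/d$ this gives
\begin{equation}\label{2q}
\|\chi_ER_\nu U[\eta]\|_{2\to q}\lesssim t^{1/2}b^{-v}\nu^{(d+1)v-1}.
\end{equation}
Next let $\nu=b$. For $v<v_*$, \eqref{tt} gives $\|\chi_EU[\eta]\|_{2\to q}\lesssim b^{-v}t^{1-(d+1)v/2}$. Interpolating this, its dual, and \eqref{disp}, we obtain $\|\chi_EU[\xi_r]\chi_E\|_{p\to q}\lesssim b^{-\delta}r^{1-(d+1)\delta/2}$ for $(u,v)$ near $(v_*,v_*)$. Summing in $r$ by Lemma \ref{sum}$(b)$ yields \eqref{2q} for $v=v_*$ as well.

Finally, we may assume $\ell\ll b$. Write
\[
w=-\int_0^\infty\partial_s\big(\psi(s/\ell)U_sw\big)ds=\int_0^\infty U_s\big(i\psi(s/\ell)Lw-\ell^{-1}\psi'(s/\ell)w\big)ds,
\]
split the two cutoffs into $t$-bumps with $t\lesssim\ell$, and sum \eqref{2q}.
\end{proof}

\section{Estimate near the caustic}\label{s3}

In this section $E$ and $E'$ are shells of sizes $b$ and $a$, respectively, $t=\max(a,b)$, and $1\le\tau\le\min(a,b)$. Set
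\[
\tau_b=\tau+b^2/t,\qquad\ell_b=t\tau/\tau_b,
\]
and define $\tau_a,\ell_a$ in the same way. We have $\tau_b\lesssim b$ and $\tau\lesssim\ell_a\le t$. If $t\sim a$, then $\ell_a\sim\tau$. Hence $\ell_a\lesssim b$ in every case.

Call $m(s,z)$ a \emph{symbol} if $m(s,z)=\int\varrho(s,r)e^{irz}dr$, where $\varrho$ is smooth, supported in $I_t\times[-1,1]$, and $|\partial_s^j\partial_r^n\varrho|\lesssim t^{-j}$ for all $j,n$. Symbols are preserved by $\partial_z$ and $t\partial_s$, and by multiplication by $z$, $tc$, and $t/S$. Put
\[
\mathcal T_s[m](x,y)=m(s,Z/\tau)U_s(x,y),\qquad T[m]=\int\mathcal T_s[m]\,ds.
\]
These kernels are symmetric in $x,y$, and $T_{t,\tau}$ is of the form $T[m]$.

\subsection{$L^2$ estimate}
The last step of the next proof is a form of spectral averaging, a device familiar from random Schr\"odinger operators (see, for example, \cite{CH}).

\begin{lem}\label{L2}
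For every symbol $m$, $\|\chi_ET[m]\chi_{E'}\|_{2\to2}\lesssim(\ell_a\ell_b)^{1/2}$.
\end{lem}

\begin{proof}
Up to unimodular functions of $x$ and of $y$, the kernel $e^{irZ/\tau}U_s(x,y)$ equals
\[
|2\pi S|^{-d/2}\exp\big(-i(1-r\tau^{-1}\La^{-2})\inp xy/S\big).
\]
Hence $\mathcal T_s[m]$ preserves $\mathcal S(\R^d)$, and $\|\mathcal T_s[m]\|_{2\to2}\lesssim1$ by Plancherel's theorem.

The operator $G_c=D+cV$ generates the unitary group
\[
e^{irG_c}f=e^{icW(\cdot,r)}e^{irD}f,\qquad W(x,r)=\int_0^rV(e^{r'/\La^2}x)\,dr'.
\]
This group preserves $\mathcal S(\R^d)$, which is therefore a core for $G_c$. From the identities
\[
\La^{-2}x\cdot\nabla_x\phi=-cV(x)-Z,\qquad x\cdot\nabla_xZ=Z+\La^2c
\]
we obtain
\begin{equation}\label{G}
G_c\mathcal T_s[m]=\tau\mathcal T_s[\widetilde m],\qquad
\widetilde m=-zm-\frac i{\La^2\tau}\Big(\frac d2m+z\partial_zm\Big)-\frac{ic}{\tau^2}\partial_zm.
\end{equation}
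Since $t,\tau\ge1$, $\widetilde m$ is a symbol. The transpose of $G_c$ is $-G_{-c}$, so also $\mathcal T_s[m]G_{-c}=-\tau\mathcal T_s[\widetilde m]$. Consequently, for some symbol $m_1$,
\[
\mathcal T_s[m]=(1+iG_c/\tau)^{-1}\,\mathcal T_s[m_1]\,(1+iG_{-c}/\tau)^{-1}.
\]
By the Cauchy--Schwarz inequality in $s$, it now suffices to prove
\begin{equation}\label{avg}
\int_{I_t}\inp{(1+G_{\pm c}^2/\tau^2)^{-1}f}f\,ds\lesssim\ell_b\|f\|_2^2,\qquad\supp f\subset E,
\end{equation}
since the same proof applies to $E'$ and $\ell_a$.

On $I_t$ we have $|ds|\sim t^2|dc|$ and $|c|\lesssim1/t$. The integrand is nonnegative, so we may replace $ds$ by the measure $t^2(1+t^2c^2)^{-1}dc$ on $\R$. Insert
\[
(1+G_c^2/\tau^2)^{-1}=\frac\tau2\int e^{-\tau|r|}e^{irG_c}dr
\]
and integrate in $c$ first. The left side of \eqref{avg} is then at most a constant times
\[
t\tau\iint e^{-\tau|r|-|W(x,r)|/t}\,|e^{irD}f(x)|\,|f(x)|\,dx\,dr.
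\]
If $x$ and $e^{r/\La^2}x$ both lie in $E$, then $V\gtrsim b^2$ on the segment joining them, so $|W(x,r)|\gtrsim b^2|r|$. The expression is therefore $O(t\tau(\tau+b^2/t)^{-1}\|f\|_2^2)$, which is \eqref{avg}.
\end{proof}

\subsection{$L^2$--$L^q$ estimate}
Put $g_0=4/(5d)$ and
\[
g(v)=\begin{cases}\frac12\big(1-(d+1)v\big),&0\le v\le v_*,\\[2pt] \min\big((d+1)v-1,\ g_0\big),&v_*\le v\le1/2.\end{cases}
\]

\begin{prop}\label{caustic}
For every symbol $m$ and $v_*\le v\le1/2$,
\[
\|\chi_ET[m]\chi_{E'}\|_{2\to q}\lesssim\ell_b^{1/2}\,b^{dv-1}(\tau_b/b)^{g(v)}.
\]
\end{prop}

\begin{proof}
We have $\partial_sZ=1-cZ$ and $\nabla_x\phi\cdot\nabla_xZ=cZ-1+V(y)/S^2$. Thus
\[
(\partial_s+\nabla_x\phi\cdot\nabla_x)Z=V(y)/S^2.
\]
Using $L_xU_s=i\partial_sU_s$ and integrating by parts in $s$, we get
\[
LT[m]f=-iT[\partial_sm]f-\frac i\tau T[S^{-2}\partial_zm](Vf)-\frac1{2\tau^2}T[S^{-2}\partial_z^2m](\La^{-4}|y|^2f).
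\]
Let $\supp f\subset E'$, $\|f\|_2\le1$, and $w=T[m]f$. Since $\ell_a^{-1}=t^{-1}+a^2/(\tau t^2)$, the last identity shows that
\begin{equation}\label{stable}
\ell_aLw\ \text{is a sum of three terms of the same form as $w$, up to constants.}
\end{equation}
As $b^2\ell_a\gtrsim1$, Lemma \ref{bern} and \eqref{stable} reduce the proposition to the range $v_*\le v\le(1+g_0)/(d+1)$. There $v<1/d$ and $g(v)=(d+1)v-1<1/2$.

Put $Y=(\ell_a\ell_b)^{1/2}$. By \eqref{G}, $DT[m]=\tau T[\widetilde m]-VT[cm]$. Together with \eqref{stable} and Lemma \ref{L2}, this shows that $w$, $\ell_aLw$, and $\tau_b^{-1}Dw$ have $L^2$ norm $O(Y)$ on any shell of size $b$. Let $\widetilde w=\varphi(V/b^2)w$, where $\varphi\in C_c^\infty((0,\infty))$ is chosen so that $\widetilde w=w$ on $E$. The cutoff is radial, so its commutator with $L$ has the form $O(b^{-2})D+O(b^{-2})$. Its commutator with $D$ is $O(b^{-2})$. Since $\tau_b,\ell_a\lesssim b$, we conclude that
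\begin{equation}\label{wt}
\|\widetilde w\|_2+\ell_a\|L\widetilde w\|_2+\tau_b^{-1}\|D\widetilde w\|_2\lesssim Y.
\end{equation}
Lemma \ref{quasi} with $\nu=b$ and $\ell=\ell_a$ gives $\|w\|_{L^q(E)}\lesssim\ell_b^{1/2}b^{dv-1}$. This is the assertion if $v=v_*$ or $\tau_b\sim b$.

It remains to consider $v>v_*$ and $\tau_b\ll b$. Then $1\ll b\ll t=a\lesssim\La$ and $\ell_a\sim\tau$. For $\kappa=e^{r/\La^2}$ we have
\[
e^{-irD}Le^{irD}=\kappa^2L+\tfrac12\big(\kappa^2V(x)-V(x/\kappa)\big),
\]
and the last term is $O(|r|)$ for $|r|\le1$, $|x|\le\La^2$. So \eqref{wt} implies
\[
\|LR_\nu\widetilde w\|_2\lesssim Y/\ell_a,\qquad\|(I-R_\nu)\widetilde w\|_2\lesssim Y\tau_b/\nu\qquad(\tau_b\le\nu\le b).
\]
Take a dyadic $\nu_0\in[\tau_b,2\tau_b)$. The operators $R_\nu$ commute, hence
\[
\widetilde w=R_{\nu_0}(R_{\nu_0}\widetilde w)+\sum_{\nu_0\le\nu<b}(R_{2\nu}+R_\nu)w_\nu,\qquad w_\nu=(R_{2\nu}-R_\nu)\widetilde w.
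\]
Apply Lemma \ref{quasi} to $R_{\nu_0}\widetilde w$ with $\ell=\ell_a$, and to $w_\nu$ with $\ell=\ell_a\tau_b/\nu$. This gives
\[
\|w\|_{L^q(E)}\lesssim\ell_b^{1/2}b^{dv-1}\sum_{\nu\ge\nu_0}(\nu/b)^{g(v)}(\tau_b/\nu)^{1/2}\lesssim\ell_b^{1/2}b^{dv-1}(\tau_b/b)^{g(v)}.\qedhere
\]
\end{proof}

\section{Estimate near $\sqrt\lambda\,\mathbb S^{d-1}$: Proof of Theorem \ref{thm-ann}}\label{s4}

On a single shell, the pieces near the caustic obey the same bounds as the short time pieces.

\begin{prop}\label{diag}
Let $E$ be a shell of size $b$ and $t_0=(Kb^2)^{-1}$. Then $\chi_E\fP\chi_E=\sum_{t_0\le t\le b}Q_t$, where
\begin{equation}\label{Qt}
\|Q_t\|_{p\to q}\lesssim b^{d\delta-2}(b^2t)^\omega,\qquad(1/p,1/q)\in\square.
\end{equation}
\end{prop}

\begin{proof}
The function $\omega(u,v)$ is affine on the quadrangle with vertices $(0,0)$, $(v_*,0)$, $(\frac12,\frac12)$, $(0,v_*)$, and on each of the two remaining triangles of $[0,\frac12]^2$. All kernels below are symmetric. By interpolation, it is therefore enough to check that
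\begin{equation}\label{three}
\|Q_t\|_{2\to2}\lesssim t,\quad\|Q_t\|_{2\to q}\lesssim t^{\frac12}b^{dv-1}\ \ (v\ge v_*),\quad\|Q_t\|_{1\to\infty}\lesssim b^{-1}t^{-\frac{d-1}2}.
\end{equation}

For $t_0\le t\le b/K$ put $P_t=JU[\psi(\cdot/t)]=Jt\widehat\psi(tL)$. Then $\|(tL)^nP_t\|_{2\to2}\lesssim t$ for all $n$. By Lemma \ref{quasi} (with $v=v_*$, $\ell=t$) and Lemma \ref{bern}, $\chi_EP_t\chi_E$ satisfies the first two bounds in \eqref{three}. The third holds for $\chi_E(P_t-P_{t/2})\chi_E$ by Lemma \ref{ker}$(b)$. It also holds for $\chi_EP_{t_0}\chi_E$, because Lemma \ref{bern} gives $\|\chi_E(1+b^{-2}|L|)^{-d}\|_{2\to\infty}\lesssim b^{d/2}$. These pieces add up to $\chi_EP_{b/K}\chi_E$.

For the rest, put
\[
W_{1/2}=0,\qquad W_\tau=JT_{b,\tau}\ \ (1\le\tau<b),\qquad W_b=\fP-P_{b/K}.
\]
When $a=b$ we have $\ell_b\sim\tau$. So $\chi_EW_\tau\chi_E$ satisfies the first two bounds in \eqref{three}, with $\tau$ in place of $t$, by Lemma \ref{L2} and Proposition \ref{caustic}. For $\tau=b$ we use \eqref{KT} and the bounds for $P_{b/K}$ instead. By \eqref{long} and \eqref{pt},
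\[
\|\chi_E(W_\tau-W_{\tau/2})\chi_E\|_{1\to\infty}\lesssim b^{-\frac d2}\tau^{-\frac12}\le b^{-1}\tau^{-\frac{d-1}2},\qquad1\le\tau\le b.
\]
We let $Q_t$ be the sum of the (at most two) pieces with index $t$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm-ann}]
By \eqref{scale}, \eqref{conj} follows from $\|\chi_E\fP\chi_E\|_{p\to q}\lesssim b^\Gamma$. If $\omega\ne0$, we obtain this by summing \eqref{Qt}. The set $\{\omega=0\}$ is $[\fD,\fC]\cup[\fC,\fC']\cup[\fC',\fD']$, and there summation loses a factor $\log2b$. On $(\fC,\fC')$, Lemma \ref{sum}$(b)$ removes the loss.

Lemma \ref{sum}$(a)$, applied with $(u,v)=(v_*,0)$ and $(\frac12,\frac12)$, gives the restricted weak type estimate at $\fC$. Applied with $p$ fixed and two nearby values of $q$, it gives the weak type estimate on $(\fC,\fD]$.

Finally, let $(1/p,1/q)\in(\fC,\fD]$, $\|f\|_p=1$, and $F=b^{-\Gamma}\chi_E\fP\chi_Ef$. Then $\|F\|_{q,\infty}\lesssim1$, and $\|F\|_2+\|F\|_\infty\lesssim b^3$ by \eqref{Qt}. Thus $|\{|F|>r\}|\lesssim\min(r^{-q},b^6r^{-2})$, and this set is null for $r\gg b^3$. Integration in $r$ gives $\|F\|_q^q\lesssim\log2b$.
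\end{proof}

\section{Global estimate: Proof of Theorem \ref{thm-glob}}\label{s5}

Let $\chi_1$ be the characteristic function of $\{V\le1\}$. For dyadic $2\le b<2\La$, let $\chi_b$ be that of $\{b^2/4<V\le b^2\}$. Then $\sum_b\chi_b=1$.

\subsection{Shells of different sizes}

\begin{prop}\label{off}
Let $b\le a/4$. Then $\chi_a\fP\chi_b=\sum_{1\le\tau\le b}Q_\tau$, where for all $u,v\in[0,1/2]$
\begin{align}
\|Q_\tau\|_{1\to\infty}&\lesssim a^{-d/2}\tau^{-1/2},\label{o1}\\
\|Q_\tau\|_{2\to q}&\lesssim\tau^{1/2}a^{k(v)},\label{o2}\\
\|Q_\tau\|_{p\to2}&\lesssim a^{1/2}b^{k(u)}(\tau/b)^{g(u)}.\label{o3}
\end{align}
\end{prop}

\begin{proof}
Put $W_{1/2}=0$, $W_\tau=JT_{a,\tau}$ for $1\le\tau<b$, and $W_b=\fP$. Let $Q_\tau=\chi_a(W_\tau-W_{\tau/2})\chi_b$. If $\chi_a(x)\chi_b(y)\ne0$, then $|x\pm y|\gtrsim a^2$. Hence \eqref{o1} follows from \eqref{long}, \eqref{short}, and \eqref{pt}.

We verify the other two bounds for each $\chi_aW_\tau\chi_b$. For $\tau=b$ they are \eqref{KT}. For $\tau<b$ we use Section \ref{s3} with $t=a$, so that $\ell_a\sim\tau$ and $\ell_b=a\tau/\tau_b\le a$. Lemma \ref{L2} gives the $L^2$ bound $(a\tau)^{1/2}$, which is the case $u=v=0$. Proposition \ref{caustic}, with the two shells interchanged, gives \eqref{o2} for $v\ge v_*$. Its transpose gives \eqref{o3} for $u\ge v_*$, because
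\[
\ell_b^{1/2}(\tau_b/b)^{g(u)}=a^{1/2}(\tau/\tau_b)^{1/2}(\tau_b/b)^{g(u)}\le a^{1/2}(\tau/b)^{g(u)}.
\]
Since $k$ and $g$ are affine on $[0,v_*]$, interpolation covers the remaining exponents.
\end{proof}

\subsection{Summation}
By \eqref{scale} and \eqref{alpha}, the upper bound in Theorem \ref{thm-glob} amounts to
\begin{equation}\label{goal}
\|\fP\|_{p\to q}\lesssim\La^{\max(0,\,\Gamma,\,\frac12-(d+1)\min(u,v))},
\end{equation}
with the stated logarithms on $\mathcal S\cup\mathcal S'$. We may assume $u,v>0$. Indeed, $\|\fP\|_{2\to2}=\La$ and $\|\fP\|_{p\to2}^2=\La\|\fP\|_{p\to p'}$, while $\Gamma(u,u)=2k(u)$ and $\Gamma(u,0)=\frac12+k(u)$. So \eqref{goal} at $(u,u)$ implies \eqref{goal} at $(u,0)$ and $(0,u)$.

Since $p\le q$, the sum of $\chi_a\fP\chi_b$ over the pairs with a fixed ratio $b/a$ has norm at most the largest norm of its terms. For the ratios $1/2,1,2$ we use Section \ref{s4}, or \eqref{KT} if $\min(a,b)=1$. These terms contribute $O(\La^{\max(0,\Gamma)})$, except at the points of $[\fC,\fD]\cup[\fC',\fD']$ where $\Gamma=d\delta-2\ge0$. Those points form $\mathcal S_2\cup\mathcal S_2'$. Since $\fC\notin\mathcal S_2$, the additional factor there is the one allowed.

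By duality it remains to bound
\[
\mathcal O=\sum_{b\le a/4}\chi_a\fP\chi_b
\]
for all $u,v>0$. Put $\Gamma_0=d\delta-2+3\omega$, so that $\Gamma_0\le\Gamma$. Summing over the ratios $b/a$, we see that
\begin{equation}\label{schur}
\|\chi_a\fP\chi_b\|_{p\to q}\lesssim a^{\Gamma_0}(b/a)^\epsilon\ \text{ with }\epsilon>0\quad\Longrightarrow\quad\|\mathcal O\|_{p\to q}\lesssim\La^{\max(0,\Gamma)}.
\end{equation}

\subsubsection*{When $u\le v$}
Here $\Gamma_0=\max\big(1-\frac{d+3}2\delta,\ dv-2du-\frac12\big)$. Interpolating \eqref{o1}, with weight $2u$, and \eqref{o2}, we get
\[
\|Q_\tau\|_{p\to q}\lesssim a^{\Gamma_0}(\tau/a)^{\frac12-2u}.
\]
If $u<1/4$, we sum over $\tau\le b$ and apply \eqref{schur}. If $u\ge1/4$, the right side is at most $a^{\Gamma_0+2u-1/2}$, and
\[
\Gamma_0+2u-\tfrac12\le\max\big(\tfrac12-(d+1)u,\ \tfrac d2-1-2(d-1)u\big)\le-\tfrac14.
\]
So the sum over $\tau,b,a$ is $O(1)$.

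\subsubsection*{When $u>v$}
Put $u_0=(u-v)/(1-2v)\in(0,1/2]$. Interpolating \eqref{o1}, with weight $2v$, and \eqref{o3} at $u_0$, we get
\begin{equation}\label{piece}
\|Q_\tau\|_{p\to q}\lesssim a^\sigma b^\rho(\tau/b)^\theta,
\end{equation}
where $\sigma=\frac12-(d+1)v$, $\theta=(1-2v)g(u_0)-v$, and
\[
\rho=(1-2v)k(u_0)-v=\max\Big(\frac{1-(d+3)u+(d-1)v}2,\ du-(d-1)v-1\Big).
\]
Note that $\sigma+\rho=\Gamma_0$. Note also that $g(u_0)=k(u_0)+u_0$, unless $u_0>v_*$ and $g(u_0)=g_0$.

Suppose first that $\theta\le\min(\rho,0)$. Then $g(u_0)\le k(u_0)$, so $u_0>v_*$ and $g(u_0)=g_0\le du_0-1$. In particular $d\ge3$ and $\sigma+\rho=d\delta-2+\frac32-3dv$. Moreover,
\[
0\le-\theta=(1+2g_0)(v-v_1)\le3d(v-v_1),\qquad v_1=\frac4{5d+8}>\frac1{2d}.
\]
Hence $\sigma+\rho-\theta\le d\delta-2+\frac32-3dv_1<\Gamma$. The right side of \eqref{piece} is at most $a^{\sigma+\rho-\theta}$, so the sum over $\tau,b,a$ is $O(\La^{\max(0,\Gamma)})$.

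Now suppose $\theta>\min(\rho,0)$. If $\rho>0$, then $\|\chi_a\fP\chi_b\|_{p\to q}\lesssim a^{\Gamma_0}(b/a)^\rho$, and \eqref{schur} applies. If $\rho\le0$, we claim that
\begin{equation}\label{row}
\Big\|\sum_{b\le a/4}\chi_a\fP\chi_b\Big\|_{p\to q}\lesssim a^\sigma\qquad\text{for each }a.
\end{equation}
For $\rho<0$ this follows from \eqref{piece}, since $\sum_b(b^\rho+b^{\rho-\theta})\log2b$ converges.

Let $\rho=0$, so that $\theta>0$. As $v>0$, we have $0<k(u_0)<g(u_0)\le1/2$. This excludes $u_0=v_*$, where $k<0$, and $u_0=1/2$, where $k=(d-2)/2$. Thus $(u,v)\in(0,1/2)^2$, and near this point $\rho$ is affine and $\theta>0$. By \eqref{piece}, $\|\chi_a\fP\chi_b\|_{p\to q}\lesssim a^\sigma b^\rho$ in that neighborhood. Lemma \ref{sum}$(b)$, applied to the sum in $b$, gives \eqref{row}.

The functions $\chi_a$ have disjoint supports, so \eqref{row} bounds $\|\mathcal O\|_{p\to q}$ by the $\ell^q$ norm of $(a^\sigma)_{1\le a<2\La}$. This is $O(\La^{\max(0,\sigma)})$ if $\sigma\ne0$, and $O((\log\La)^{1/q})$ if $\sigma=0$. The conditions $\sigma=0$, $\rho\le0$ describe exactly the segment $\mathcal S_1$. This proves the upper bound in Theorem \ref{thm-glob}.\qed

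\section{Lower bounds}\label{s6}

By \cite[Proposition 5.1]{JLR},
\begin{equation}\label{known}
\|\chi_{\lambda,\mu}\Pi_\lambda\chi_{\lambda,\mu}\|_{p\to q}\gtrsim\lambda^\beta\mu^\gamma
\end{equation}
on $\square$. We supplement this with two further bounds.

\begin{prop}\label{lower}
Let $(1/p,1/q)\in\square$ and $\sigma=\frac12-(d+1)v$. There is a constant $a_0$ such that
\begin{equation}\label{low1}
\|\fP\|_{p\to q}\gtrsim\big\|(a^\sigma)_{a_0\le a\le\La/a_0}\big\|_{\ell^q},
\end{equation}
where $a$ is dyadic. If $q=2d/(d-1)$, $E=\lambda^{1/6}A_{\lambda,\mu}$, and $b^2\sim\lambda^{2/3}\mu\gg1$, then
\begin{equation}\label{low2}
\|\chi_E\fP\chi_E\|_{p\to q}\gtrsim b^{d\delta-2}(\log b)^{1/q}.
\end{equation}
\end{prop}

The bounds \eqref{known} and \eqref{low2} complete the proof of Theorem \ref{thm-ann}. With $\mu=1/4$ they give $\|\fP\|_{p\to q}\gtrsim\La^\Gamma$, and the logarithm on $\mathcal S_2$, where the maximum in \eqref{alpha} is $d\delta-2$. The bound \eqref{low1} and its dual account for the other two entries of \eqref{alpha}, and for the logarithm on $\mathcal S_1$, where the maximum is $0$. By duality, Theorem \ref{thm-glob} follows.

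\begin{proof}[Proof of \eqref{low1}]
Let $y_0=\La^2e_1$. Lemma \ref{bern} with $b=1$ gives $|\fP f(y_0)|\lesssim\|\fP f\|_{p'}$. Hence $\|\fP(\cdot,y_0)\|_q\lesssim\|\fP\|_{p\to q}$ by duality. The sets
\[
\Omega_a=\big\{(\La^2C(s_0),x'):\ a\le s_0<2a,\ |x'|\le a\big\},\qquad a_0\le a\le\La/a_0,
\]
are disjoint and have measure $\sim a^{d+1}$. Since $\sigma=-d/2+(d+1)/q$, it suffices to show that $|\fP(x,y_0)|\gtrsim a^{-d/2}$ on a fixed proportion of $\Omega_a$.

For $x\in\Omega_a$ we have $V(x)\sim a^2$, $|x-y_0|\gtrsim a^2$, and $|x+y_0|\ge\La^2$. By \eqref{long}, \eqref{short}, and Lemma \ref{ker}$(c)$ for the reflected term in $J$,
\[
\pi\,\fP(x,y_0)=\operatorname{Re}\int_0^\infty\eta_a(s)U_s(x,y_0)\,ds+O(a^{-N}).
\]
From \eqref{phic} we find
\[
\partial_s\phi=-\frac12\Big(Z^2+\frac{|x'|^2}{S^2}\Big),\qquad Z=\frac1{S(s)}\int_{s_0}^sS(r)\,dr.
\]
Let $z=s-s_0$ and let $R$ be a large constant. Since $|Z|\sim|z|$, the range $|z|\ge R$ contributes $O(a^{-d/2}R^{-1/2})$ by Lemma \ref{ker}$(a)$. For $|z|\le R$ and $a_0\gg R$, we have $\eta_a=1$ and
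\[
\phi(x,y_0,s)=\phi(x,y_0,s_0)-z^3/6-\kappa z+O(R^4/a),\qquad\kappa=\frac{|x'|^2}{2S(s_0)^2}\in[0,1].
\]
Now $\int_{-R}^Re^{-i(z^3/6+\kappa z)}dz=2^{4/3}\pi\operatorname{Ai}(2^{1/3}\kappa)+O(R^{-2})$, and the Airy function is positive on $[0,\infty)$. Therefore
\[
\fP(x,y_0)=a^{-d/2}\big(B(x)\cos\Theta(x)+O(R^{-1/2}+R^5/a)\big),
\]
where $B\sim1$ and $\Theta=\phi(x,y_0,s_0)-\pi d/4$. For fixed $x'$ we have $d\Theta/ds_0=S(s_0)^2-\kappa\sim a^2$. Hence $|\cos\Theta|\ge1/2$ on a fixed proportion of $\Omega_a$. We choose first $R$ and then $a_0$ large.
\end{proof}

\begin{proof}[Proof of \eqref{low2}]
The annulus $E$ has width $\sim b^2$. Choose $y_0$ with $B(y_0,1)\subset E$ and put $b_0=V(y_0)^{1/2}\sim b$. Fix $f_0\in C_c^\infty(B(0,1))$ whose Fourier transform does not vanish on $\mathbb S^{d-1}$, and let $f(x)=b_0^df_0(b_0(x-y_0))$. We claim that
\begin{equation}\label{mass}
\inp{\fP f}f\gtrsim b^{d-2}.
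\end{equation}

In the variable $X=b_0(x-y_0)$, the operator $b_0^{-2}L$ equals $-\frac12(\Delta+1)$ plus a potential that is $O(b^{-3}(|X|+|X|^2))$. By Duhamel's formula, as $b\to\infty$,
\[
b_0^{-d}\inp{U_{s/b_0^2}f}f\to\inp{e^{is(\Delta+1)/2}f_0}{f_0},\qquad b_0^{-d}\inp{U_{s/b_0^2}f}{f(-\,\cdot)}\to0,
\]
locally uniformly in $s$. The second limit uses $b_0|y_0|\to\infty$. Let $R$ be large and let $t$ be dyadic with $R\le b_0^2t<2R$. For large $b$, the proof of Proposition \ref{diag} gives $\|\chi_E(\fP-P_t)\chi_E\|_{1\to\infty}\lesssim b^{d-2}R^{-(d-1)/2}$. Hence
\[
2\pi b_0^{2-d}\inp{\fP f}f=\int\psi\Big(\frac s{b_0^2t}\Big)\inp{e^{is(\Delta+1)/2}f_0}{f_0}\,ds+O(R^{-\frac{d-1}2})+o(1)
\]
as $b\to\infty$ with $R$ fixed. As $R\to\infty$, the integral tends to a positive multiple of $\int_{\mathbb S^{d-1}}|\widehat{f_0}|^2$. This proves \eqref{mass}.

Let $F=b^{2-d}\fP f$. By \eqref{KT}, $|F|\lesssim1$ on $E$, and by \eqref{mass}, $|F(x_0)|\gtrsim1$ at some $x_0\in\supp f$. Let $\Phi(r)$ be the mean of $F$ over the sphere $|x-x_0|=r/b_0$. Since $(\Delta+V)F=0$,
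\[
\Phi''+\frac{d-1}r\Phi'+\Phi=O\big(b^{-3}(1+r)\big),\qquad0<r\le b^{1/d}.
\]
Let $j$ solve the homogeneous equation with $j(0)=1$, $j'(0)=0$, and put $\Phi_1=\Phi-\Phi(0)j$. Differentiating $|\Phi_1|^2+|\Phi_1'|^2$ gives $|\Phi_1(r)|\lesssim b^{-3}(1+r)^2$. So $\Phi_1$ has norm $O(1)$ in $L^q([0,b^{1/d}],r^{d-1}dr)$. On the other hand, $j$ is a multiple of $r^{1-d/2}J_{d/2-1}(r)$ and $q=2d/(d-1)$. By the asymptotics of Bessel functions, the norm of $j$ in the same space is $\sim(\log b)^{1/q}$. Consequently $\|F\|_{L^q(E)}\gtrsim b^{-d/q}(\log b)^{1/q}$. Since $\|f\|_p\sim b^{d/p'}$, we obtain \eqref{low2}.
\end{proof}

\end{document}
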